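\documentclass[10pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}

\title{Linear pro-$p$ groups\\without continuous faithful representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

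\begin{abstract}
A finitely generated pro-$p$ group can be linear in two senses: as an abstract group over a field, or as a topological group over a commutative profinite ring. We show that the first property does not imply the second. For every prime $p$ we construct a torsion-free, centre-by-metabelian pro-$p$ group on two generators that embeds in $\GL_5(\C)$ and has no continuous faithful representation, of any degree, over any commutative profinite ring. We also give examples in characteristic $p$, and examples in which every open subgroup has finite abelianization. When both kinds of faithful representation exist, the least continuous degree is not bounded in terms of the least abstract one. Our representations are obtained by twisting a continuous representation by three discontinuous embeddings of its coefficient ring and gluing the twists along the centre.
\end{abstract}

\maketitle

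\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two notions of linearity are in use for a pro-$p$ group $\Gamma$; they are compared in \cite[Section 6]{jzq}. The group is \emph{linear} if it embeds, as an abstract group, in $\GL_n$ over a field. It is \emph{$t$-linear} if it is isomorphic to a closed subgroup of $\GL_n(R)$ for a commutative profinite ring $R$. Jaikin-Zapirain showed that, for a finitely generated $t$-linear group, one can take $R$ to be a Noetherian local pro-$p$ ring \cite[Theorem 4.1]{jzji}. If $R$ is a domain then $\Gamma$ is also linear. For groups that are analytic over a pro-$p$ domain of characteristic zero, linearity theorems are due to Jaikin-Zapirain \cite{jzan} and to Casals-Ruiz and Zozaya \cite{cz}.

The distinction matters most for non-abelian free pro-$p$ groups. Continuous faithful representations of these groups were ruled out over local fields by Barnea and Larsen \cite{bl}, and in degree two by Zubkov \cite{zubkov} for odd $p$ and by Ben-Ezra and Zelmanov \cite{bz} in characteristic $2$. Recently Lubotzky and Shusterman \cite{ls} ruled out all faithful representations of degree two, continuous or not. In arbitrary degree they state the continuous and the abstract problem as separate conjectures \cite[Conjectures 2 and 3]{ls}, and they announce a proof of the continuous one only.

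This leads to the question that we answer here: \emph{is every finitely generated linear pro-$p$ group $t$-linear?} A positive answer would make the two conjectures equivalent. It would also be in line with Serre's theorem that the topology of a finitely generated pro-$p$ group is determined by its group structure \cite[Theorem 1.17]{ddms}. Discontinuous representations are easy to produce, by composing a continuous one with a discontinuous homomorphism of its coefficient ring as in the work of Borel and Tits \cite{bt}, but a group that is faithfully represented in this way is already $t$-linear. To our knowledge the question has been open. We show that the answer is negative for every $p$.

\begin{thm}\label{intro1}(Theorem \ref{solv})
For every prime $p$ there exists a torsion-free, centre-by-metabelian pro-$p$ group on two generators that embeds in $\GL_5(\C)$ and is not $t$-linear. There also exists a centre-by-metabelian pro-$p$ group on two generators that is linear of degree $5$ in characteristic $p$ and is not $t$-linear.
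\end{thm}

Every metabelian pro-$p$ group is $t$-linear (Proposition \ref{metab}), so neither the number of generators nor the derived length can be lowered. The phenomenon does not depend on the presence of discontinuous characters, as the next result shows.

\begin{thm}\label{intro2}(Theorem \ref{fab})
For every prime $p$ there exists a finitely generated pro-$p$ group that embeds in $\GL_{11}(\C)$, is not $t$-linear, and all of whose open subgroups have finite abelianization. The same holds with $\C$ replaced by a field of characteristic $p$.
\end{thm}

Even for groups that are linear in both senses, the two notions are quantitatively unrelated.

\begin{thm}\label{intro3}(Theorem \ref{degree})
For every $n$ there exists a $t$-linear pro-$p$ group on two generators that embeds in $\GL_5(\C)$ and is not $t$-linear of degree $n$.
\end{thm}

The proofs have a continuous half (Section 2) and a discontinuous half (Sections 3 to 5). The continuous half is the following finiteness statement.

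\begin{prop}\label{intro4}(Proposition \ref{acc})
Let $\Gamma$ be a finitely generated pro-$p$ group and let $n\geq1$. The kernels of the continuous representations of $\Gamma$ of degree $n$, over all commutative profinite rings, satisfy the ascending chain condition.
\end{prop}

This is a pro-$p$ version of the familiar deduction of equational Noetherianity of linear groups from Hilbert's basis theorem (see \cite{bmr}), and we prove it with Zubkov's generic matrices \cite{zubkov}. It implies that, among the closed subgroups generated by the subsets of a fixed countable set, only countably many are kernels of continuous representations.

We apply it to groups of block triangular matrices over $\Z_p[[t]]$ or $\F_p[[t]]$ whose centre has infinite rank. The idea of dividing a finitely generated soluble group by uncountably many central subgroups goes back to P.~Hall \cite{hall}, and our matrix groups have the shape of those of Abels \cite{abels}. In the discrete case all but countably many of these quotients fail to be linear. The point of the discontinuous half is that, in the pro-$p$ case, uncountably many of them are linear, and of the same degree. The key step is the following.

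\begin{prop}\label{intro5}(Proposition \ref{three})
Let $k$ be a perfect field that is algebraically closed in an extension $K$. Let $V\subset K$ be the $k$-span of an algebraically independent set. There exist an extension $\Omega$ of $k$, an element $\alpha\in\Omega\setminus\{0,1\}$ and $k$-embeddings $\varphi_1,\varphi_2,\varphi_3\colon K\to\Omega$ such that the kernel of $\varphi_3-\alpha\varphi_1-(1-\alpha)\varphi_2$ is $k\oplus V$.
\end{prop}

The number of embeddings does not depend on the dimension of $V$. To obtain a pro-$p$ quotient we need $V$ to be spanned by a \emph{compact} module of infinite rank. We construct one from lacunary series (Proposition \ref{indep}), by an argument of Liouville type in the spirit of von Neumann's algebraically independent real numbers \cite{vn}. The two halves are combined in Sections 6 and 7.

Our groups are quotients of $t$-linear groups, and our results do not decide whether a non-abelian free pro-$p$ group is linear. They do show that \cite[Conjecture 3]{ls} cannot be deduced from its continuous counterpart by a principle valid for all finitely generated pro-$p$ groups. We do not know the least degree in which a counterexample exists.

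\bigskip

\textbf{Notations.} Throughout, $p$ is an arbitrary prime and $\N=\{1,2,\ldots\}$. Rings are commutative and unital. For a pro-$p$ group, generation and abelianization are meant in the topological sense. We write $[g,g']=gg'g^{-1}g'^{-1}$. A pro-$p$ group is \emph{linear of degree $n$} over a field $\Omega$ if it admits an injective homomorphism to $\GL_n(\Omega)$. It is \emph{$t$-linear of degree $n$} if it admits a continuous injective homomorphism to $\GL_n(R)$ for some profinite ring $R$. We do not assume $R$ to be local, Noetherian or pro-$p$.

We let $\cO$ be either $\Z_p$ or $\F_p$, and we let $k$ be its field of fractions. We set $\Lambda=\cO[[t]]$ and we denote by $\fm$ its maximal ideal. We will use the elements
\[ y=1+t,\qquad \tau=y-y^{-1},\qquad u=y+y^{-1}-2=t^2/y \]
of $\Lambda$. Both $\tau$ and $u$ are non-zero modulo $p$. The closed subring $\cO[[u]]$ of $\Lambda$ is a power series ring in $u$, and the induced map $\F_p[[u]]\to\F_p[[t]]$ is injective.

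\bigskip

\section{Kernels of continuous representations}

In this section $\Gamma$ is a finitely generated pro-$p$ group and $n$ is a positive integer.

\begin{defin}
We denote by $\cK_n(\Gamma)$ the set of kernels of the continuous homomorphisms $\Gamma\to\GL_n(R)$, where $R$ varies over all profinite rings.
\end{defin}

A closed normal subgroup $N$ belongs to $\cK_n(\Gamma)$ if and only if $\Gamma/N$ is $t$-linear of degree $n$. A product of profinite rings is profinite, so $\cK_n(\Gamma)$ is stable under arbitrary intersections. Hence every subset $S$ of $\Gamma$ lies in a smallest element of $\cK_n(\Gamma)$, which we denote by $\cl_n(S)$.

\begin{prop}\label{acc}
Every ascending chain in $\cK_n(\Gamma)$ is stationary.
\end{prop}

\begin{proof}
Every profinite ring is a product $R'\times R''$, where the finite quotients of $R'$ have $p$-power order and those of $R''$ have order prime to $p$. Let $\cK'$ and $\cK''$ be the subsets of $\cK_n(\Gamma)$ obtained from rings of the first and of the second kind. Both are stable under intersections. For $N\in\cK_n(\Gamma)$ let $N'$ and $N''$ be the smallest elements of $\cK'$ and $\cK''$ that contain $N$. They increase with $N$. Since $N$ is the intersection of an element of $\cK'$ and an element of $\cK''$, we have $N=N'\cap N''$. It is therefore enough to treat chains in $\cK'$ and in $\cK''$.

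We start with $\cK''$. Let $\Gamma_1$ be the intersection of the open subgroups of $\Gamma$ of index at most $n!$. It is open because $\Gamma$ is finitely generated. Let $A$ be a finite local ring of order prime to $p$, with residue field $\F$. A $p$-subgroup of $\GL_n(A)$ injects into $\GL_n(\F)$. Over $\overline\F$ every representation of a finite $p$-group is monomial, so this subgroup has an abelian subgroup of index at most $n!$. Thus $\Gamma_1$ has abelian image under every continuous homomorphism $\Gamma\to\GL_n(A)$. It follows that every element of $\cK''$ contains the closure $C$ of $[\Gamma_1,\Gamma_1]$. The group $\Gamma/C$ has an open subgroup that is a finitely generated $\Z_p$-module, so its closed subgroups satisfy the ascending chain condition.

We now treat $\cK'$. Let $\Gamma_0$ be the closed subgroup generated by the $n$-th term of the lower central series of $\Gamma$ and by all $p^n$-th powers. It is open, since a finitely generated nilpotent group of finite exponent is finite. Choose a surjection $q\colon F\to\Gamma_0$ from a free pro-$p$ group with finite basis $x_1,\ldots,x_d$. Let $\cR$ be the ring of power series over $\Z_p$ in the entries of $d$ generic $n\times n$ matrices $X_1,\ldots,X_d$. Let $\pi\colon F\to\GL_n(\cR)$ be the continuous homomorphism with $\pi(x_l)=1+X_l$. For $N\in\cK'$ let $\fa(N)$ be the ideal of $\cR$ generated by the entries of the matrices $\pi(x)-1$, for $x\in q^{-1}(N\cap\Gamma_0)$. We claim that
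\begin{equation}\label{recover}
q^{-1}(N\cap\Gamma_0)=\{x\in F\mid \pi(x)\equiv1 \bmod \fa(N)\}.
\end{equation}
Write $N$ as the kernel of $\rho\colon\Gamma\to\GL_n(R)$, with $R$ of the first kind. A $p$-subgroup of $\GL_n$ over a finite field of characteristic $p$ is conjugate to a group of unitriangular matrices, so it has class less than $n$ and exponent dividing $p^n$. Hence the entries of $\rho(q(x_l))-1$ are nilpotent in every finite quotient of $R$. Substituting them for the entries of $X_l$ defines a continuous ring homomorphism $\psi\colon\cR\to R$ with $\psi\circ\pi=\rho\circ q$. In particular $\fa(N)\subset\ker\psi$. This shows that the right hand side of \eqref{recover} is contained in the left hand side. The other inclusion holds by definition.

Let $(N_j)_j$ be an ascending chain in $\cK'$. The ring $\cR$ is Noetherian, so the ideals $\fa(N_j)$ are eventually constant. By \eqref{recover} the same is true of the groups $N_j\cap\Gamma_0$. It is also true of the images of the $N_j$ in the finite group $\Gamma/\Gamma_0$. Hence the chain is stationary.
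\end{proof}

\begin{cor}\label{finite}
Let $N\in\cK_n(\Gamma)$ be topologically generated by a set $S$. Then $N=\cl_n(S_0)$ for a finite subset $S_0$ of $S$.
\end{cor}

\begin{proof}
By Proposition \ref{acc} we can choose a finite $S_0\subset S$ for which $\cl_n(S_0)$ is maximal. This closed subgroup contains every element of $S$, hence it contains $N$. It is contained in $N$ because $N\in\cK_n(\Gamma)$.
\end{proof}

\bigskip

\section{A compact module of algebraically independent series}

For $j\in\N$ let $\nu(j)\in\N$ be defined by the condition that $j/2^{\nu(j)-1}$ is an odd integer. The function $\nu$ takes every value in $\N$ infinitely often. We define elements of $\cO[[u]]$ by
\[ \sigma_0=1,\qquad \sigma_i=\sum_{\nu(j)=i}u^{j!}\quad\text{for }i\in\N. \]
Their supports are pairwise disjoint and $\sigma_i$ tends to $0$ as $i$ tends to infinity.

\begin{defin}
For a subset $I$ of $\N$ we set
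\[ S_I=\Big\{\sum_{i\in I}a_i\sigma_i\ \Big|\ a_i\in\cO\Big\},\qquad M_I=\cO\oplus S_I, \]
where infinite sums are allowed.
\end{defin}

These are compact $\cO$-submodules of $\cO[[u]]$. For $i\in\N$ we have $\sigma_i\in M_I$ if and only if $i\in I$.

\begin{prop}\label{indep}
If $f_1,\ldots,f_r\in S_\N$ are linearly independent over $k$, then they are algebraically independent over $k$.
\end{prop}

\begin{proof}
We work in $k[[u]]$ with its $u$-adic topology. Write
\[ f=(f_1,\ldots,f_r)=\sum_{j\geq1}v_{\nu(j)}u^{j!} \]
with vectors $v_i\in k^r$. A linear form vanishing on all the $v_i$ would vanish on $f$, so the $v_i$ span $k^r$. Suppose that $P(f)=0$ for a non-zero $P\in k[X_1,\ldots,X_r]$, and take $P$ of least total degree $d$.

Let $g_j=\sum_{l<j}v_{\nu(l)}u^{l!}$. For $j>d$ and for every polynomial $Q$ of total degree at most $d$ we have
\begin{equation}\label{gap}
\deg_uQ(g_j)\leq d\,(j-1)!<j!.
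\end{equation}
Since $f\equiv g_j\bmod u^{j!}$, the polynomial $P(g_j)$ is divisible by $u^{j!}$. Hence $P(g_j)=0$ for all $j>d$.

Fix $i\in\N$ and expand $P(X+Tv_i)=\sum_{s=0}^dP_s(X)T^s$, where $P_s$ has total degree at most $d-s$. If $j>d$ and $\nu(j)=i$, then
\[ 0=P(g_{j+1})=P(g_j+u^{j!}v_i)=\sum_{s=0}^dP_s(g_j)\,u^{s\cdot j!}. \]
By \eqref{gap} the terms of this sum involve disjoint sets of powers of $u$, so $P_s(g_j)=0$ for every $s$. There are infinitely many such $j$, and in the limit we obtain $P_s(f)=0$. By the minimality of $d$ we have $P_s=0$ for $s\geq1$. In other words $P(X+Tv_i)=P(X)$ as polynomials in $X$ and $T$.

This holds for every $i$, and the $v_i$ contain a basis of $k^r$. Therefore $P$ is a non-zero constant, which contradicts $P(f)=0$.
\end{proof}

We will also need the following saturation property. We write $kM_I$ for the $k$-span of $M_I$ in the field of fractions of $\Lambda$.

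\begin{lemma}\label{sat}
For every $I\subset\N$ we have $\Lambda\cap\tau\cdot kM_I=\tau M_I$.
\end{lemma}

\begin{proof}
There is nothing to prove if $\cO=\F_p$. Let $\cO=\Z_p$ and let $h$ belong to the left hand side. Write $p^eh=\tau f$ with $f\in M_I$ and $e\geq0$ minimal. Suppose that $e>0$. Since $\tau$ is non-zero in the domain $\F_p[[t]]$, the reduction of $f$ vanishes in $\F_p[[t]]$, hence in $\F_p[[u]]$. The supports of the $\sigma_i$ are disjoint, so $f\in pM_I$. This contradicts the minimality of $e$.
\end{proof}

\bigskip

\section{Linear relations between field embeddings}

In this section only, $k$ denotes an arbitrary perfect field and $K$ an extension in which $k$ is algebraically closed. Then $K/k$ is a regular extension. We will use the following standard result.

\begin{thm}\label{disjoint}\cite[Chapter VIII, Theorem 4.12]{lang}
Let $K_1$ and $K_2$ be extensions of $k$ inside a common field. If $K_1/k$ is regular and $K_1$, $K_2$ are algebraically independent over $k$, then they are linearly disjoint over $k$.
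\end{thm}

\begin{prop}\label{three}
Let $B\subset K$ be algebraically independent over $k$ and let $V$ be its $k$-span. There exist an algebraically closed extension $\Omega$ of $k$, an element $\alpha\in\Omega\setminus\{0,1\}$ and $k$-embeddings $\varphi_1,\varphi_2,\varphi_3\colon K\to\Omega$ such that, for $h\in K$, the equality
\begin{equation}\label{affine}
\varphi_3(h)=\alpha\varphi_1(h)+(1-\alpha)\varphi_2(h)
\end{equation}
holds if and only if $h\in k\oplus V$. If $K$ is infinite, $\Omega$ has the same cardinality as $K$.
\end{prop}

The idea is to view $h$ as an algebraic function of a transcendence basis. Equation \eqref{affine} says that the graph of this function contains its generic secant line, which forces the function to be affine.

\begin{proof}
Extend $B$ to a transcendence basis $B\sqcup C$ of $K$ over $k$. Take independent indeterminates $\alpha$, $(\xi_e)_{e\in B\cup C}$, $(\eta_e)_{e\in B\cup C}$ and $(\zeta_c)_{c\in C}$, and let $\Omega$ be an algebraic closure of the field they generate over $k$. It has the stated cardinality. Set
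\begin{gather*}
\varphi_1(e)=\xi_e,\quad\varphi_2(e)=\eta_e\quad\text{for }e\in B\cup C,\\
\varphi_3(b)=\alpha\xi_b+(1-\alpha)\eta_b\quad\text{for }b\in B,\qquad\varphi_3(c)=\zeta_c\quad\text{for }c\in C.
\end{gather*}
Each of the three families of values is algebraically independent over $k$; for the third one this is true even over $k(\alpha,\eta)$. So each $\varphi_i$ defines a $k$-embedding of $k(B\cup C)$ in $\Omega$, and we extend it arbitrarily to the algebraic extension $K$.

Equation \eqref{affine} is $k$-linear in $h$ and it holds for $h=1$ and for $h\in B$. Hence it holds on $k\oplus V$.

Conversely, let $h$ satisfy \eqref{affine}. Let $\Omega_0$ be the algebraic closure of $k(\xi,\eta)$ in $\Omega$. It contains $\varphi_1(K)$ and $\varphi_2(K)$, and $\alpha$ and the $\zeta_c$ are algebraically independent over it. There are distinct $b_1,\ldots,b_r\in B$, distinct $c_1,\ldots,c_s\in C$ and a non-zero polynomial $P$ over $k$ such that $P(w,c_1,\ldots,c_s)=0$, where
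\[ w=(w_0,\ldots,w_r)=(h,b_1,\ldots,b_r). \]
Every coordinate of $w$ satisfies \eqref{affine}, so
\begin{equation}\label{line}
\varphi_3(w)=\varphi_2(w)+\alpha\,(\varphi_1(w)-\varphi_2(w))\in\Omega_0[\alpha]^{r+1}.
\end{equation}
We have $P(\varphi_3(w),\zeta_{c_1},\ldots,\zeta_{c_s})=0$, and the $\zeta_c$ are algebraically independent over $\Omega_0(\alpha)$. Hence all the coefficients of $P$, seen as a polynomial in its last $s$ variables, vanish at $\varphi_3(w)$, and therefore at $w$. In particular there is a non-zero $Q\in k[X_0,\ldots,X_r]$ with $Q(w)=0$.

Take such a $Q$ of least total degree. It has a non-zero partial derivative: otherwise the perfect field $k$ would have characteristic $\ell>0$ and $Q$ would be an $\ell$-th power, against minimality. By minimality again, the values $(\partial_lQ)(w)$, for $0\leq l\leq r$, are not all zero.

By \eqref{line}, the equality $Q(\varphi_3(w))=0$ is a polynomial identity in $\alpha$ with coefficients in $\Omega_0$. The coefficient of $\alpha$ gives
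\[ \sum_{l=0}^r\varphi_2\big((\partial_lQ)(w)\big)\cdot\big(\varphi_1(w_l)-\varphi_2(w_l)\big)=0. \]
Thus $1,\varphi_1(w_0),\ldots,\varphi_1(w_r)$ are linearly dependent over $\varphi_2(K)$. The fields $\varphi_1(K)$ and $\varphi_2(K)$ are algebraic over $k(\xi)$ and $k(\eta)$ respectively, so they are algebraically independent over $k$. By Theorem \ref{disjoint} they are linearly disjoint over $k$. We deduce that $1,h,b_1,\ldots,b_r$ are linearly dependent over $k$. Since $1,b_1,\ldots,b_r$ are linearly independent, $h$ belongs to $k\oplus V$.
\end{proof}

\bigskip

\section{Discontinuous representations of central quotients}

Let $m\geq1$. For a ring $A$ we denote by $P_m(A)$ the subgroup of $\GL_{m+2}(A)$ formed by the block matrices
\[ g(f,D,w,h)=\begin{pmatrix}1&f&h\\0&D&w\\0&0&1\end{pmatrix}, \]
where $f$ is a row of length $m$, $D\in\GL_m(A)$, $w$ is a column of length $m$ and $h\in A$. The group law is
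\begin{equation}\label{law}
g(f,D,w,h)\,g(f',D',w',h')=g(f'+fD',\,DD',\,w+Dw',\,h+h'+fw').
\end{equation}
The elements $z(h)=g(0,1,0,h)$ form a central subgroup isomorphic to the additive group of $A$.

\begin{lemma}\label{glue}
Let $\Omega$ be a ring and let $A$ be an $\Omega$-algebra that is free of rank $d$ as a module. Let $\lambda\colon A\to\Omega$ be an $\Omega$-linear form whose kernel contains no non-zero ideal of $A$. Then there is a homomorphism
\[ \pi_\lambda\colon P_m(A)\to\GL_{dm+2}(\Omega) \]
with kernel $z(\ker\lambda)$. If $\Omega$ is a topological ring, $\pi_\lambda$ is continuous.
\end{lemma}

\begin{proof}
We let $g(f,D,w,h)$ act on the free $\Omega$-module $\Omega\oplus A^m\oplus\Omega$ by
\[ (a,v,c)\mapsto\big(a+\lambda(fv+hc),\ Dv+wc,\ c\big). \]
By \eqref{law} this is a linear action. Its matrix entries are affine $\Omega$-linear functions of the entries of $g(f,D,w,h)$, which gives the continuity. An element acts trivially if and only if $D=1$, $w=0$, $\lambda(h)=0$ and $\lambda(fv)=0$ for all $v\in A^m$. By the hypothesis on $\lambda$, the last condition means that $f=0$.
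\end{proof}

We return to the notations of Section 3.

\begin{defin}
For $i\geq0$ and $I\subset\N$ we set $z_i=z(\tau\sigma_i)$ and $N_I=z(\tau M_I)$.
\end{defin}

The group $N_I$ is a closed central subgroup of $P_m(\Lambda)$. It is topologically generated by the elements $z_i$ with $i\in I\cup\{0\}$, and
\begin{equation}\label{detI}
I=\{i\in\N\mid z_i\in N_I\}.
\end{equation}

\begin{thm}\label{linear}
For every $I\subset\N$ the group $P_m(\Lambda)/N_I$ embeds in $\GL_{3m+2}(\Omega)$, where $\Omega=\C$ if $\cO=\Z_p$, and $\Omega$ is a field of characteristic $p$ if $\cO=\F_p$.
\end{thm}

\begin{proof}
Let $K$ be the field of fractions of $\Lambda$. The field $k$ is perfect, and it is algebraically closed in $K$ because $K\subset k((t))$. Let $V=kS_I$ and choose a $k$-basis $B$ of $V$ contained in $S_I$. By Proposition \ref{indep} the set $B$ is algebraically independent over $k$. Let $\Omega,\alpha,\varphi_1,\varphi_2,\varphi_3$ be given by Proposition \ref{three}. If $\cO=\Z_p$ then $\Omega$ is algebraically closed, of characteristic zero and of the cardinality of the continuum, so it is isomorphic to $\C$.

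Let $A=\Omega^3$. The injective ring homomorphism $\varphi=(\varphi_1,\varphi_2,\varphi_3)\colon\Lambda\to A$ induces an injection $P_m(\Lambda)\to P_m(A)$. Define $\lambda\colon A\to\Omega$ by
\[ \lambda(a_1,a_2,a_3)=\frac{a_3}{\varphi_3(\tau)}-\alpha\,\frac{a_1}{\varphi_1(\tau)}-(1-\alpha)\,\frac{a_2}{\varphi_2(\tau)}. \]
The three coefficients are non-zero, so $\ker\lambda$ contains no non-zero ideal. By Lemma \ref{glue}, the kernel of $\pi_\lambda\circ\varphi\colon P_m(\Lambda)\to\GL_{3m+2}(\Omega)$ consists of the elements $z(h)$ with $h\in\Lambda$ and $\lambda(\varphi(h))=0$. By Proposition \ref{three} the last equality is equivalent to $h/\tau\in k\oplus V=kM_I$. By Lemma \ref{sat} the kernel is $N_I$.
\end{proof}

\bigskip

\section{Linear groups that are not $t$-linear}

We can now combine the results of the previous sections.

\begin{thm}\label{main}
Let $\Gamma$ be a closed, finitely generated pro-$p$ subgroup of $P_m(\Lambda)$ that contains $z(\tau\cO[[u]])$. Then:
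\begin{enumerate}
\item for every $I\subset\N$ the pro-$p$ group $\Gamma/N_I$ is linear of degree $3m+2$, over $\C$ if $\cO=\Z_p$ and over a field of characteristic $p$ if $\cO=\F_p$;
\item the group $\Gamma/N_I$ is $t$-linear for at most countably many subsets $I$ of $\N$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypothesis gives $N_I\subset\Gamma$, so (1) follows from Theorem \ref{linear}.

Suppose that $\Gamma/N_I$ is $t$-linear of degree $n$, that is, $N_I\in\cK_n(\Gamma)$. By Corollary \ref{finite} there is a finite subset $J$ of $I\cup\{0\}$ such that
\begin{equation}\label{finitedata}
N_I=\cl_n(\{z_j\mid j\in J\}).
\end{equation}
By \eqref{detI} the set $I$ is determined by the pair $(n,J)$. There are countably many such pairs, hence (2).
\end{proof}

\subsection{Soluble groups on two generators}\label{secsolv}

We take $m=1$. Let $\Gamma_{\mathrm{s}}$ be the closed subgroup of $P_1(\Lambda)$ generated by
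\[ a=\begin{pmatrix}1&0&0\\0&y&0\\0&0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix}. \]
It is contained in the pro-$p$ group $G=\{g(f,D,w,h)\mid D\in y^{\Z_p}\}$. The quotient $G/z(\Lambda)$ is an extension of $y^{\Z_p}\cong\Z_p$ by $\Lambda^2$. Hence $G$, its subgroups and their quotients are centre-by-metabelian.

\begin{lemma}\label{centre}
The group $\Gamma_{\mathrm{s}}$ contains $z(\tau\cO[[u]])$.
\end{lemma}

\begin{proof}
For $r\geq1$ we have $a^rba^{-r}=g(y^{-r},1,y^r,0)$. By \eqref{law},
\[ [g(f,1,w,h),g(f',1,w',h')]=z(fw'-f'w), \]
so $[b,a^rba^{-r}]=z(y^r-y^{-r})$. The quotient $(y^r-y^{-r})/\tau$ is a monic polynomial of degree $r-1$ in $u$, with integer coefficients. These polynomials generate $\Z[u]$ as a group, and $\Z[u]$ has dense image in $\cO[[u]]$. The lemma follows because $\Gamma_{\mathrm{s}}$ is closed.
\end{proof}

The following theorem contains Theorem \ref{intro1}. It also specifies sets $I$ that are not among the exceptions in Theorem \ref{main}(2).

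\begin{thm}\label{solv}
Let $I$ be a subset of $\N$ whose complement is not recursively enumerable, for instance the halting set. Then $\Gamma_{\mathrm{s}}/N_I$ is a centre-by-metabelian pro-$p$ group on two generators that is not $t$-linear. If $\cO=\Z_p$ it is torsion-free and it embeds in $\GL_5(\C)$. If $\cO=\F_p$ it is linear of degree $5$ in characteristic $p$.
\end{thm}

\begin{proof}
The statements on linearity follow from Lemma \ref{centre} and Theorem \ref{main}(1). If $\cO=\Z_p$, the group $G/N_I$ has a normal series with factors $\Z_p$, $\Lambda^2$ and $\Lambda/\tau M_I$. The last one is torsion-free by Lemma \ref{sat}, so $\Gamma_{\mathrm{s}}/N_I$ is torsion-free.

Suppose that $\Gamma_{\mathrm{s}}/N_I$ is $t$-linear of degree $n$, and let $J$ be as in \eqref{finitedata}. For $r\geq1$ let $Q_r$ be the image of $\Gamma_{\mathrm{s}}$ in $\GL_3(\Lambda/\fm^r)$. We claim that $i\in\N$ lies outside $I$ if and only if the following condition holds:
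\begin{enumerate}
\item[($\ast$)] there exist $r\geq1$, a finite ring $A$ and a homomorphism $Q_r\to\GL_n(A)$ that kills the image of $z_j$ for every $j\in J$ and does not kill the image of $z_i$.
\end{enumerate}
If ($\ast$) holds, the kernel of the resulting representation of $\Gamma_{\mathrm{s}}$ contains $N_I$ by \eqref{finitedata}, so $i\notin I$. Conversely, let $i\notin I$ and let $\Gamma_{\mathrm{s}}\to\GL_n(R)$ be a continuous representation with kernel $N_I$. The image of $z_i$ is non-trivial over some finite quotient $A$ of $R$, and the representation over $A$ factors through some $Q_r$. This proves the claim.

The finite group $Q_r$ and the image of $z_i$ in it are computable from $r$ and $i$, and $n$ and $J$ are fixed finite data. So the integers satisfying ($\ast$) form a recursively enumerable set, against the hypothesis on $I$.
\end{proof}

\subsection{Groups whose open subgroups have finite abelianization}

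We take $m=3$ and we set
\[ \Gamma_{\mathrm{f}}=\{g(f,D,w,h)\in P_3(\Lambda)\mid D\in\SL_3(\Lambda),\ D\equiv1\bmod\fm\}. \]
It is a pro-$p$ group and it contains $z(\Lambda)$.

\begin{thm}\label{fab}
For all but countably many $I\subset\N$, the group $\Gamma_{\mathrm{f}}/N_I$ has the following properties:
\begin{enumerate}
\item it is finitely generated and all of its open subgroups have finite abelianization;
\item it is linear of degree $11$, over $\C$ if $\cO=\Z_p$ and over a field of characteristic $p$ if $\cO=\F_p$;
\item it is not $t$-linear.
\end{enumerate}
\end{thm}

\begin{proof}
For $r\geq1$ let $\Gamma(r)$ be the kernel of reduction modulo $\fm^r$ on $\Gamma_{\mathrm{f}}$. These groups form a basis of open neighbourhoods of $1$. We show that the closure of $[\Gamma(r),\Gamma(r)]$ contains $\Gamma(2r)$. It is enough to check that $[\Gamma(r),\Gamma(r)]\cap\Gamma(s)$ surjects onto $\Gamma(s)/\Gamma(s+1)$ for every $s\geq2r$.

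Index the rows and columns by $0,\ldots,4$ and let $E_{ij}$ be the matrix units. Call a pair $(i,j)$ admissible if $i\neq j$, $i\neq4$ and $j\neq0$. For such a pair set $e_{ij}(c)=1+cE_{ij}$. The group $\Gamma(s)/\Gamma(s+1)$ is generated by the classes modulo $\fm^{s+1}$ of the matrices
\[ e_{ij}(cc')\quad\text{for }(i,j)\text{ admissible},\qquad 1+cc'(E_{ii}-E_{jj})\quad\text{for }1\leq i<j\leq3, \]
with $c\in\fm^r$ and $c'\in\fm^{s-r}\subset\fm^r$. In the first case choose $l\in\{1,2,3\}\setminus\{i,j\}$; then $e_{ij}(cc')=[e_{il}(c),e_{lj}(c')]$. In the second case
\[ [e_{ij}(c),e_{ji}(c')]\equiv1+cc'(E_{ii}-E_{jj})\bmod\fm^{s+1}. \]
This gives the desired surjectivity.

It follows that every open subgroup of $\Gamma_{\mathrm{f}}$ has finite abelianization. In particular the Frattini subgroup of $\Gamma_{\mathrm{f}}$ is open, so $\Gamma_{\mathrm{f}}$ is finitely generated. Both properties pass to quotients, hence (1). Statements (2) and (3) follow from Theorem \ref{main}.
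\end{proof}

\bigskip

\section{Continuous representations in the remaining cases}

We first look at the quotients attached to finite sets $I$. In the next theorem $\cO=\Z_p$ and $\Gamma_{\mathrm{s}}$ is the group of Section \ref{secsolv}.

\begin{thm}\label{degree}
For $r\geq1$ let $H_r=\Gamma_{\mathrm{s}}/N_{\{1,\ldots,r\}}$. Then $H_r$ embeds in $\GL_5(\C)$ and it is isomorphic to a closed subgroup of $\GL_{r+4}(\Z_p[[t]])$. For each $n$, only finitely many of the groups $H_r$ are $t$-linear of degree $n$.
\end{thm}

\begin{proof}
The embedding in $\GL_5(\C)$ is given by Theorem \ref{linear}. The subgroups $N_{\{1,\ldots,r\}}$ form a strictly ascending chain, so by Proposition \ref{acc} only finitely many of them belong to $\cK_n(\Gamma_{\mathrm{s}})$.

It remains to construct the continuous representation. Let $I=\{1,\ldots,r\}$. For $h\in\Lambda$ consider the Wronskian with respect to $t$,
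\[ W(\tau\sigma_0,\ldots,\tau\sigma_r,h)=\sum_{s=0}^{r+1}c_s\,\frac{d^sh}{dt^s},\qquad c_s\in\Lambda. \]
The Wronskian of finitely many elements of $\Q_p[[t]]$ vanishes if and only if they are linearly dependent over $\Q_p$. Hence $c_{r+1}\neq0$, and by Lemma \ref{sat} the displayed expression vanishes if and only if $h\in\tau M_I$.

Let $A=\Lambda[\varepsilon]/(\varepsilon^{r+2})$ and let $\varphi\colon\Lambda\to A$ be the continuous injective ring homomorphism $h(t)\mapsto h(t+\varepsilon)$. Define a $\Lambda$-linear form on $A$ by
\[ \lambda\Big(\sum_{s=0}^{r+1}a_s\varepsilon^s\Big)=\sum_{s=0}^{r+1}s!\,c_s\,a_s. \]
By Taylor's formula $\lambda(\varphi(h))$ is the Wronskian above. Every non-zero ideal of $A$ contains a non-zero multiple of $\varepsilon^{r+1}$, on which $\lambda$ does not vanish. Lemma \ref{glue}, applied to $\Omega=\Lambda$, shows that $\pi_\lambda\circ\varphi$ is a continuous homomorphism $\Gamma_{\mathrm{s}}\to\GL_{r+4}(\Lambda)$ with kernel $N_I$.
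\end{proof}

We end with a simple consequence of the Kaloujnine--Krasner embedding theorem. It shows that the groups of Theorem \ref{solv} have the least possible derived length.

\begin{prop}\label{metab}
Every metabelian pro-$p$ group is $t$-linear of degree $2$.
\end{prop}

\begin{proof}
Let $Q$ be a finite metabelian $p$-group and let $T=Q/[Q,Q]$. Then $Q$ embeds in the wreath product $[Q,Q]\wr T=M\rtimes T$, where $M$ is a finite module over $A_0=(\Z/p^e\Z)[T]$ for some $e\geq1$. Let $A_Q=A_0\oplus M$ be the finite ring in which $M$ is an ideal of square zero. The map
\[ (x,g)\mapsto\begin{pmatrix}g&x\\0&1\end{pmatrix} \]
embeds $M\rtimes T$ in $\GL_2(A_Q)$. A metabelian pro-$p$ group therefore embeds continuously in $\GL_2(\prod_QA_Q)$, where $Q$ varies over its quotients by open normal subgroups.
\end{proof}

\bigskip

\end{document}
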